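\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\dd{\mathop{}\!\mathrm d}
\newcommand\M{\mathrm M}
\newcommand\Md{\mathrm M^{\mathrm d}}
\newcommand\D{\mathrm D^\delta}
\newcommand\T{\mathrm T}
\newcommand\Le{\mathcal L}
\newcommand\Ha{\mathcal H^{n-1}}
\DeclareMathOperator\sle{l}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\ch{ch}

\title{Weighted fractional Poincar\'e inequalities with cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the weighted fractional $(q,1)$-Poincar\'e inequality of Myyryl\"ainen, P\'erez and Weigt by moving the absolute value outside the inner integral.
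The Gagliardo integrand is replaced by the maximal truncation of the Riesz fractional gradient.
The range of parameters, the weight and the Bourgain--Brezis--Mironescu factor are unchanged, and the constant remains dimensional.
For $q>1$ and $n\geq2$ we also remove the truncation, with a constant whose order is sharp in $\R^n$.
We show by examples that the improvement is strict and that the last two restrictions are necessary in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth function $f$, a cube $Q\subset\R^n$ and a Radon measure $\mu$, the weighted Poincar\'e--Sobolev inequality reads
\begin{equation}\label{intro:classical}
\biggl(\int_Q|f-f_Q|^q\dd\mu\biggr)^{\frac1q}
\leq C\int_Q|\nabla f|\,(\M_\alpha\mu)^{\frac1q}\dd x,
\end{equation}
where $1\leq q\leq\frac n{n-1}$, $\alpha=n-q(n-1)$ and $\M_\alpha$ is the fractional maximal operator.
It is due to Franchi, P\'erez and Wheeden~\cite{FPW} and extends the trace theorem of Meyers and Ziemer~\cite{MZ}.
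Bourgain, Brezis and Mironescu~\cite{BBM} discovered that in the unweighted inequality the gradient can be traded for a fractional energy of order $\delta$, with a gain of the factor $1-\delta$.
Following work of Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas~\cite{HMPV}, the two results were merged by Myyryl\"ainen, P\'erez and Weigt~\cite[Theorem~4.1]{MPW}, who proved
\begin{equation}\label{intro:MPW}
\biggl(\int_Q|f-f_Q|^q\dd\mu\biggr)^{\frac1q}
\leq C(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\dd y\,(\Md_{\alpha,Q}\mu(x))^{\frac1q}\dd x
\end{equation}
for $0\leq\delta<1$, $1\leq q\leq\frac n{n-\delta}$ and $\alpha=n-q(n-\delta)$.
Here $\Md_{\alpha,Q}$ is the local dyadic version of $\M_\alpha$ and $C$ depends only on $n$.
For measures with polynomial growth, see also Ponce and Spector~\cite{PS} and the extension to John domains by Huang, Lahti, Li and Wang~\cite{HLLW}.
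Lorist and Wagenaar~\cite{LW} obtained two-weight versions with Triebel--Lizorkin seminorms under Muckenhoupt conditions.
In all of these fractional inequalities the right-hand side is built from the absolute differences $|f(x)-f(y)|$.

We show that the differences may be allowed to cancel each other.
According to Theorem~\ref{thm:main}, the main result of this paper,
\begin{equation}\label{intro:main}
\biggl(\int_Q|f-f_Q|^q\dd\mu\biggr)^{\frac1q}
\leq C(1-\delta)\int_Q\D_Qf\,(\Md_{\alpha,Q}\mu)^{\frac1q}\dd x
\end{equation}
for the same parameters as in \eqref{intro:MPW} and with $C$ depending only on $n$, where
\[
\D_Qf(x)=\sup_{0<a<b<\dist(x,\partial Q)}
\biggl|\int_{a<|x-y|<b}\frac{f(x)-f(y)}{|x-y|^{n+\delta}}\,\frac{x-y}{|x-y|}\dd y\biggr|.
\]
Every case of \eqref{intro:MPW} follows from \eqref{intro:main} by the triangle inequality.
The gain is not merely a constant: for each $0<\delta<1$ the right-hand side of \eqref{intro:main} can be finite while that of \eqref{intro:MPW} is infinite.
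Corollary~\ref{cor:john} is a version for John domains.

The integrals in $\D_Qf$ are, up to normalization, truncations of the Riesz fractional gradient $\nabla^\delta f$, see Shieh and Spector~\cite{SS} and \v Silhav\'y~\cite{Sil}.
The closest earlier results of this kind are Hardy space estimates for Riesz potentials in $\R^n$.
They were proved by Adams~\cite{Adams88} for measures with polynomial growth, and by Bortz, Moen, Olivo, P\'erez and Rela~\cite{BMOPR} with the weight $\M_\delta\mu$.
For a fixed $0<\delta<1$ one should view \eqref{intro:main} as a local form of those estimates.
They do not account for the factor $1-\delta$, however.
At $\delta=1$ they involve the Hardy norm of $\nabla f$, whereas for smooth $f$ the function $(1-\delta)\D_Qf$ tends to a multiple of $|\nabla f|$ itself.

The proof of \eqref{intro:MPW} in~\cite{MPW} decomposes $f$ into level sets, which destroys the cancellation.
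We instead group the dyadic scales into blocks of length about $\frac1{1-\delta}$.
On each block the truncated integrals control the gradient of an average of $f$, so that \eqref{intro:classical} has to be applied only once per block rather than once per scale.
The blocks are then summed by a Carleson packing estimate.
This produces the factor $1-\delta$, see Lemma~\ref{lem:large}.
A separate argument keeps the constant bounded as $\delta\to0$.

We also determine when the supremum can be dropped in $\R^n$.
Theorem~\ref{thm:gradient} gives
\begin{equation}\label{intro:gradient}
\|f\|_{L^{q,1}(\mu)}\leq C\,\frac{q-\delta}{q-1}\int_{\R^n}|\nabla^\delta f|\,(\M_\alpha\mu)^{\frac1q}\dd x
\end{equation}
for $n\geq2$ and $1<q\leq\frac n{n-\delta}$, together with a Poincar\'e inequality of the same form on cubes.
At the largest exponent $q=\frac n{n-\delta}$ this inequality is known, leaving aside the form of the constant.
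For the Lebesgue measure it is due to Schikorra, Spector and Van Schaftingen~\cite{SSVS} with the $L^q$ norm and to Spector~\cite{Spector} with the Lorentz norm.
For general measures it was recently proved by Hu, Yang and Yuan~\cite{HYY}, who thereby answered a question from~\cite{BMOPR}.
At the other end, Spector~\cite{SpectorNon} showed that no such inequality holds for $q=1$.
Our result covers all exponents in between, and in Section~\ref{sec:examples} we show that $\frac{q-\delta}{q-1}$ is the exact order of the best constant.

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $n$.
In particular, implicit constants never depend on $\delta$ or $q$.
The Lebesgue measure is $\Le$, the mean of $f$ over $A$ is $f_A=\fint_Af\dd x$, and $\mu|_A$ is the restriction of $\mu$ to $A$.
Cubes are closed and parallel to the axes.
A cube $Q$ has side length $\sle(Q)$, and $\lambda Q$ is the concentric cube of side length $\lambda\sle(Q)$.
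Its dyadic subcubes form the family $\mathcal D(Q)$, and those of side length $2^{-k}\sle(Q)$ form $\mathcal D_k(Q)$.
We set
\[
\M_\alpha\mu(x)=\sup_{R\ni x}\sle(R)^{\alpha-n}\mu(R),
\qquad
\Md_{\alpha,Q}\mu(x)=\sup_{x\in R\in\mathcal D(Q)}\sle(R)^{\alpha-n}\mu(R),
\]
where the first supremum runs over all cubes, and $\M=\M_0$.
We fix a radial function $0\leq\phi\in C_c^\infty(B(0,1))$ with integral one.
For a function $\psi$ and $t>0$ we write $\psi_t=t^{-n}\psi(\cdot/t)$.

Given $0\leq\delta<1$ and $0<a<b<\infty$, let
\[
\T_{a,b}f(x)=\int_{a<|h|<b}\bigl(f(x+h)-f(x)\bigr)\frac h{|h|^{n+1+\delta}}\dd h.
\]
The kernel is odd, so the term $f(x)$ may be omitted, and $\T_{a,b}f$ is continuous for locally integrable $f$.
For a bounded open set $\Omega$ and $f\in L^1(\Omega)$ we define
\[
\D_\Omega f(x)=\sup_{0<a<b<\dist(x,\partial\Omega)}|\T_{a,b}f(x)|,\qquad x\in\Omega.
\]
For a cube, $\D_Q$ refers to its interior.
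The function $\D_\Omega f$ is lower semicontinuous, increases with $\Omega$ and satisfies
\begin{equation}\label{eq:pointwise}
\D_\Omega f(x)\leq\int_\Omega\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\dd y.
\end{equation}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$.
For $|\kappa|<1$,
\begin{equation}\label{eq:fourier}
\Bigl(\gamma_\kappa\,\mathrm{p.v.}\frac h{|h|^{n+1+\kappa}}\Bigr)^{\wedge}(\xi)=-i\xi|\xi|^{\kappa-1},
\qquad
\gamma_\kappa=\frac{2^\kappa\Gamma(\frac{n+1+\kappa}2)}{\pi^{n/2}\Gamma(\frac{1-\kappa}2)},
\end{equation}
see \cite[Chapter~III]{Stein} for $\kappa\leq0$ and \cite{SS,Sil} for $\kappa>0$.
For $0<\delta<1$ the Riesz fractional gradient of a bounded Lipschitz function is the absolutely convergent integral $\nabla^\delta f=\gamma_\delta\T_{0,\infty}f$.
Its symbol is $i\xi|\xi|^{\delta-1}$, and $\gamma_\delta$ is comparable to $1-\delta$.

For $1\leq q<\infty$ we normalize the Lorentz norm by
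\[
\|h\|_{L^{q,1}(\mu)}=\int_0^\infty\mu(\{|h|>\lambda\})^{\frac1q}\dd\lambda,
\]
and we write $L^{q,1}(A,\mu)=L^{q,1}(\mu|_A)$.
By Minkowski's inequality this norm dominates the $L^q(\mu)$ norm.
The following standard duality reduces our main theorem to $q=1$.
Reductions of this type are also used in \cite{BMOPR,HLLW}.

\begin{lemma}\label{lem:lorentz}
For a Radon measure $\mu$ and a Borel function $h$ we have
$\|h\|_{L^{q,1}(\mu)}=\sup_\nu\int|h|\dd\nu$,
where $\nu$ runs over the Radon measures with $\nu(A)\leq\mu(A)^{1/q}$ for all Borel sets $A$.
In particular, Minkowski's integral inequality and Fatou's lemma hold for this norm.
\end{lemma}

\begin{proof}
Cavalieri's principle bounds the supremum by the norm.
For the converse we may assume, by monotone convergence, that $h=\sum_{i=1}^m\lambda_i1_{A_i}$ with $\lambda_1>\dots>\lambda_m>0$ and disjoint sets with $0<\mu(A_i)<\infty$.
Put $E_i=A_1\cup\dots\cup A_i$, $E_0=\emptyset$ and
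\[
\nu=\sum_{i=1}^m\frac{\mu(E_i)^{1/q}-\mu(E_{i-1})^{1/q}}{\mu(A_i)}\,\mu|_{A_i}.
\]
Then $\nu(E_i)=\mu(E_i)^{1/q}$, so that $\int h\dd\nu=\|h\|_{L^{q,1}(\mu)}$.
The concavity of $t^{1/q}$ gives $\nu(A\cap A_i)\leq\mu(A\cap E_i)^{1/q}-\mu(A\cap E_{i-1})^{1/q}$, and summing over $i$ yields $\nu(A)\leq\mu(A)^{1/q}$.
\end{proof}

We rely on three known inequalities.
The first is the case $q=1$ of \eqref{intro:classical}, see \cite{FPW} and \cite[Corollary~6.5]{MPW}.

\begin{lemma}\label{lem:FPW}
If $v$ is smooth, $Q$ is a cube and $\mu$ is a Radon measure, then
\[
\int_Q|v-v_Q|\dd\mu\lesssim\int_Q|\nabla v|\,\M_1(\mu|_Q)\dd x.
\]
\end{lemma}

The second is Goldberg's duality~\cite{Goldberg} between the local Hardy space and $\mathrm{bmo}$.

\begin{lemma}\label{lem:goldberg}
If $H\in C_c^\infty(\R^n)$ and $V\in L^1_{\mathrm{loc}}(\R^n)$, then
\[
\biggl|\int HV\dd x\biggr|\lesssim
\Bigl\|\sup_{0<t\leq\frac12}|\phi_t*H|\Bigr\|_{L^1}
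\biggl(\sup_R\fint_R|V-V_R|\dd x+\sup_{\sle(R)\geq1}\fint_R|V|\dd x\biggr),
\]
where the suprema run over cubes.
\end{lemma}

The third is the relative isoperimetric inequality, see \cite[Theorem~5.11]{EG}.
It passes from balls to rectangles by a bi-Lipschitz change of variables.

\begin{lemma}\label{lem:iso}
Let $n\geq2$, let $R$ be a rectangle whose side lengths differ by at most a factor of two, and let $E$ be an open set with smooth boundary.
Then
\[
\min\{\Le(R\cap E),\Le(R\setminus E)\}^{\frac{n-1}n}\lesssim\Ha(R\cap\partial E).
\]
\end{lemma}

\section{Local trace inequality with cancellation}

The goal of this section is Lemma~\ref{lem:local}.
It is the case $q=1$ of \eqref{intro:main}, with an enlarged cube on the right, for Radon measures $\nu$ such that
\begin{equation}\label{eq:growth}
\nu\ll\Le\qquad\text{and}\qquad\nu(R)\leq\sle(R)^{n-\delta}\quad\text{for all cubes }R.
\end{equation}
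Until we reach that lemma, $Q=[0,1]^n$, $f\in C^\infty(\R^n)$, the measure $\nu$ satisfies \eqref{eq:growth}, and
\[
g=\sup_{0<a<b\leq1}|\T_{a,b}f|,
\qquad
g^*=g1_{7Q}+\bigl(\M(g^p1_{7Q})\bigr)^{\frac1p},
\qquad
p=\frac{16n}{16n+1}.
\]
Since $\M$ is bounded on $L^{1/p}$, we have
\begin{equation}\label{eq:gstar}
\int_{\R^n}g^*\dd x\lesssim\int_{7Q}g\dd x.
\end{equation}
We begin with some averages of $f$ that are controlled by $g$.

\begin{lemma}\label{lem:radial}
Let $0\leq\delta<1$ and $x\in\R^n$.
\begin{enumerate}
\item[(i)] If $\zeta\colon[0,\infty)\to\R$ is Lipschitz and vanishes on $[1,\infty)$, then
\[
\biggl|\int\bigl(f(x+h)-f(x)\bigr)\zeta(|h|)\frac h{|h|^{n+1+\delta}}\dd h\biggr|\leq g(x)\int_0^1|\zeta'|\dd r.
\]
\item[(ii)] If $\psi\in C_c^\infty(B(0,1))$ is radial and $0<t\leq1$, then $t^{1-\delta}|\nabla\psi_t*f(x)|\lesssim\|\psi\|_{C^2}\,g(x)$.
\item[(iii)] If $0<a<b\leq1$, then $\bigl|\int_a^bt^{1-\delta}\nabla\phi_t*f(x)\frac{\dd t}t\bigr|\lesssim g(x)$.
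\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (i) converges absolutely.
Inserting $\zeta(|h|)=-\int_{|h|}^1\zeta'\dd r$ turns it into $-\int_0^1\zeta'(r)\T_{0,r}f(x)\dd r$, and $|\T_{0,r}f|\leq g$.

In (ii) write $\psi(h)=\Psi(|h|)$ and $\zeta(r)=-r^{n+\delta}\Psi'(r)$.
Then $t^{1-\delta}\nabla\psi_t*f(x)$ is the integral in (i) with the profile $\zeta(\cdot/t)$, whose total variation is at most a dimensional multiple of $\|\psi\|_{C^2}$.

For (iii) take $\psi=\phi$ in this formula.
The resulting profile is $\int_a^b\zeta(r/t)\frac{\dd t}t=\int_{r/b}^{r/a}\zeta(\tau)\frac{\dd\tau}\tau$.
Its derivative $(\zeta(r/a)-\zeta(r/b))/r$ is bounded, with $L^1$ norm at most $2\int_0^1|\zeta(\tau)|\frac{\dd\tau}\tau\lesssim1$.
\end{proof}

Next we pass from $\phi$ to arbitrary test functions.
The iteration below is Uchiyama's~\cite{Uchiyama}.
We include it because we need a local statement that is uniform in the additional parameter $\beta$.

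\begin{lemma}\label{lem:uchiyama}
Let $0\leq\beta\leq\frac34$, let $F$ be a continuous vector field, and let $G$ be a measurable function with $t^\beta|\phi_t*F|\leq G$ on $B(z,2r)$ for all $0<t\leq r$.
If $\psi$ is Lipschitz, vanishes outside $B(z,r)$ and satisfies $|\nabla\psi|\leq r^{-n-1}$, then
\[
r^\beta\biggl|\int\psi F\dd x\biggr|\lesssim\biggl(\fint_{B(z,2r)}G^p\dd x\biggr)^{\frac1p}.
\]
\end{lemma}

\begin{proof}
By scaling let $z=0$ and $r=1$.
Put $t_k=2^{-16k}$.
Starting from $\psi^0=\psi$, we construct functions $\psi^k$ that vanish for $|x|>1+2(t_1+\dots+t_k)$ and satisfy
\begin{equation}\label{eq:psik}
|\psi^k|\leq t_k^{7/8},\qquad|\nabla\psi^k|\leq t_k^{-1/8}.
\end{equation}
Suppose that $\psi^k$ is given and write $t=t_{k+1}$.
Take a grid of cubes of side length $\varepsilon t$, where $0<\varepsilon\leq n^{-1/2}$ is chosen below, and let $\mathcal P_k$ consist of those that meet the support of $\psi^k$.
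They lie in $B(0,2)$.
In each $P\in\mathcal P_k$ pick a point $x_P$ with $G(x_P)^p\leq\fint_PG^p\dd x$, and set
\begin{align*}
\psi^{k+1}&=\psi^k-\sum_{P\in\mathcal P_k}\phi_t(\cdot-x_P)\int_P\psi^k\dd y\\
&=(\psi^k-\phi_t*\psi^k)+\sum_{P\in\mathcal P_k}\int_P\psi^k(y)\bigl(\phi_t(\cdot-y)-\phi_t(\cdot-x_P)\bigr)\dd y.
\end{align*}
In the last line the first term is bounded by $t\,t_k^{-1/8}=\frac14t^{7/8}$, and its gradient by $2t_k^{-1/8}=\frac12t^{-1/8}$.
By the mean value theorem the sum is bounded by $C\varepsilon t_k^{7/8}$, and its gradient by $C\varepsilon t_k^{7/8}/t$, with $C$ dimensional.
Choosing $\varepsilon$ with $2^{14}C\varepsilon\leq\frac12$ gives \eqref{eq:psik} for $k+1$.

As $p<1$ and $n(1-\frac1p)=-\frac1{16}$, we have
\[
\sum_{P\in\mathcal P_k}\Le(P)G(x_P)
\leq(\varepsilon t_{k+1})^n\biggl(\sum_{P\in\mathcal P_k}G(x_P)^p\biggr)^{\frac1p}
\leq(\varepsilon t_{k+1})^{-\frac1{16}}\|G\|_{L^p(B(0,2))}.
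\]
The functions $\psi^k$ tend to zero uniformly and are supported in $B(0,2)$.
Therefore
\[
\biggl|\int\psi F\dd x\biggr|
=\biggl|\sum_{k=0}^\infty\sum_{P\in\mathcal P_k}\phi_{t_{k+1}}*F(x_P)\int_P\psi^k\dd y\biggr|
\lesssim\sum_{k=0}^\infty t_k^{\frac78-\frac34-\frac1{16}}\|G\|_{L^p(B(0,2))},
\]
and the series converges.
\end{proof}

The factor $1-\delta$ comes from the following lemma.

\begin{lemma}\label{lem:large}
If $\frac14\leq\delta<1$, then
\[
\inf_{c\in\R}\int_Q|f-c|\dd\nu\lesssim(1-\delta)\int_{7Q}g\dd x.
\]
\end{lemma}

\begin{proof}
Let $U(x,t)=t^{1-\delta}\phi_t*\nabla f(x)$.
By Lemma~\ref{lem:radial}(ii) we have $|U(\cdot,t)|\lesssim g$ for $t\leq1$.
Hence Lemma~\ref{lem:uchiyama} applies with $F=\nabla f$, $\beta=1-\delta$, $r=t$ and multiples of the test functions $t(\partial_i\phi_t)(z-\cdot)$.
It gives
\[
t|\nabla_zU(z,t)|\lesssim\biggl(\fint_{B(z,2t)}g^p\dd y\biggr)^{\frac1p}\lesssim g^*(x)
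\]
whenever $z\in3Q$, $t\leq1$ and $|x-z|\leq\sqrt n\,t$.
If $0<a<b\leq1$ and $x,y\in3Q$ satisfy $|x-y|\leq\sqrt n\,a$, then this and Lemma~\ref{lem:radial}(iii) yield
\begin{equation}\label{eq:nontangential}
\biggl|\int_a^bU(y,t)\frac{\dd t}t\biggr|
\lesssim g(x)+g^*(x)\int_a^b\frac at\frac{\dd t}t\lesssim g^*(x).
\end{equation}

Now we form the blocks of scales.
Let $N=\lceil\frac1{1-\delta}\rceil$ and $\rho_j=2^{-jN}$ for $j\geq0$, so that $2\leq(\rho_j/\rho_{j+1})^{1-\delta}\leq4$.
The function
\[
\Phi_j=\frac{1-\delta}{\rho_j^{1-\delta}-\rho_{j+1}^{1-\delta}}\int_{\rho_{j+1}}^{\rho_j}t^{1-\delta}\phi_t\frac{\dd t}t
\]
is an even probability density supported in $B(0,\rho_j)$.
By \eqref{eq:nontangential}, the average $f_j=\Phi_j*f$ satisfies
\begin{equation}\label{eq:gradfj}
|\nabla f_j(y)|\lesssim(1-\delta)\rho_j^{\delta-1}g^*(x)
\qquad\text{for }x,y\in3Q\text{ with }|x-y|\leq\sqrt n\,\rho_{j+1}.
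\end{equation}
Let $v_j=f_j+f_{j+1}$, and let $h_j$ be the function on $3Q$ that equals $\inf_Rg^*$ in each standard dyadic cube $R\subset3Q$ of side length $\rho_{j+2}$.
Then \eqref{eq:gradfj} implies
\begin{equation}\label{eq:gradvj}
|\nabla v_j|\lesssim(1-\delta)\rho_j^{\delta-1}h_j\qquad\text{almost everywhere in }3Q.
\end{equation}
Since $\Phi_j*\Phi_j*f\to f$ uniformly on $Q$, telescoping gives
\begin{equation}\label{eq:telescope}
f=\Phi_0*f_0+\sum_{j=0}^\infty(\Phi_{j+1}-\Phi_j)*v_j\qquad\text{on }Q.
\end{equation}

For $P\in\mathcal D_{jN}(Q)$ consider the measure $\nu_P=(\Phi_j+\Phi_{j+1})*(\nu|_P)$.
It is supported in $3P$ and has mass $2\nu(P)$, and by \eqref{eq:growth} we have $\nu_P(R)\leq2\min\{\sle(R),\rho_j\}^{n-\delta}$ for all cubes $R$.
Using also $\M_1\nu_P(x)\lesssim\int|x-y|^{1-n}\dd\nu_P(y)$, we find
\begin{equation}\label{eq:M1}
\M_1\nu_P\leq2\rho_j^{1-\delta},
\qquad
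\int_{3P}\M_1\nu_P\dd x\lesssim\rho_j\nu(P).
\end{equation}
The kernel $\Phi_{j+1}-\Phi_j$ annihilates constants, so Lemma~\ref{lem:FPW} gives
\[
\int_P|(\Phi_{j+1}-\Phi_j)*v_j|\dd\nu
\leq\int_{3P}|v_j-(v_j)_{3P}|\dd\nu_P
\lesssim\int_{3P}|\nabla v_j|\,\M_1\nu_P\dd x.
\]
In the same way, with $c=(f_0)_{3Q}$, we get from \eqref{eq:M1} and \eqref{eq:gradfj} that
\[
\int_Q|\Phi_0*f_0-c|\dd\nu\leq\int_{3Q}|f_0-c|\dd\nu_Q\lesssim(1-\delta)\int_{3Q}g^*\dd x.
\]
In view of \eqref{eq:gradvj} and \eqref{eq:telescope}, we arrive at
\begin{equation}\label{eq:beforecarleson}
\int_Q|f-c|\dd\nu\lesssim(1-\delta)\biggl(\int_{3Q}g^*\dd x+\sum_{j=0}^\infty\int_{3Q}h_jW_j\dd x\biggr),
\qquad
W_j=\rho_j^{\delta-1}\!\!\sum_{P\in\mathcal D_{jN}(Q)}\!\!1_{3P}\,\M_1\nu_P.
\end{equation}

To sum over the blocks, let $S$ be a dyadic cube.
The first bound in \eqref{eq:M1} gives $W_j\lesssim1$.
If $\rho_j\leq\sle(S)$, the second gives
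\[
\int_SW_j\dd x\lesssim\rho_j^\delta\,\nu(3S)\lesssim\Bigl(\frac{\rho_j}{\sle(S)}\Bigr)^\delta\Le(S).
\]
At most two indices satisfy $\rho_{j+2}\leq\sle(S)<\rho_j$, and $\delta\geq\frac14$.
Thus
\begin{equation}\label{eq:carleson}
\sum_{j:\,\rho_{j+2}\leq\sle(S)}\int_SW_j\dd x\lesssim\Le(S).
\end{equation}
For $\lambda>0$ consider the maximal dyadic cubes $S\subset3Q$ with $\inf_Sg^*>\lambda$.
Up to a null set, $\{h_j>\lambda\}$ is covered by those among them with $\sle(S)\geq\rho_{j+2}$.
So \eqref{eq:carleson} yields
\[
\sum_{j=0}^\infty\int_{\{h_j>\lambda\}}W_j\dd x\lesssim\sum_S\Le(S)\leq\Le(\{g^*>\lambda\}).
\]
Integration in $\lambda$ gives $\sum_j\int h_jW_j\dd x\lesssim\int g^*\dd x$.
The lemma now follows from \eqref{eq:beforecarleson} and \eqref{eq:gstar}.
\end{proof}

The constant in \eqref{eq:carleson} blows up as $\delta\to0$.
For small $\delta$ we use the idea of Adams~\cite{Adams75,Adams88} that potentials of measures with polynomial growth have bounded mean oscillation.
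An $L^2$ estimate makes this uniform down to $\delta=0$.

\begin{lemma}\label{lem:small}
If $0\leq\delta\leq\frac14$, then
\[
\inf_{c\in\R}\int_Q|f-c|\dd\nu\lesssim\int_{7Q}g\dd x.
\]
\end{lemma}

\begin{proof}
Fix a radial $\eta\in C_c^\infty(B(0,\frac12))$ that equals one near the origin.
For $|\kappa|\leq\frac14$ let
\[
K_\kappa=\gamma_\kappa\,\mathrm{p.v.}\,\eta(h)\frac h{|h|^{n+1+\kappa}}.
\]
Since this kernel is odd, $|\widehat K_\kappa(\xi)|\lesssim|\xi|$.
The derivatives of order $m\geq1$ of $(1-\eta(h))h|h|^{-n-1-\kappa}$ are bounded in $L^1$ uniformly in $\kappa$.
Hence \eqref{eq:fourier} gives
\[
\bigl|\widehat K_\kappa(\xi)+i\xi|\xi|^{\kappa-1}\bigr|\leq C(n,m)|\xi|^{-m}\qquad\text{for }|\xi|\geq1.
\]
It follows that $|\widehat K_{-\delta}(\xi)|\lesssim|\xi|^{-\delta}$, and that $\widehat\psi=1+\sum_i\widehat{K^i_{-\delta}}\widehat{K^i_\delta}$ decays faster than any power, uniformly in $\delta$.
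This defines a radial function $\psi\in C_c^\infty(B(0,1))$ with $\|\psi\|_{C^2}\lesssim1$, and
\[
f=\psi*f-\sum_{i=1}^nK^i_{-\delta}*F^i,\qquad F=K_\delta*f.
\]
We have $\M_1(\nu|_Q)\leq1$, so Lemmas~\ref{lem:FPW} and~\ref{lem:radial}(ii) give
\[
\int_Q|\psi*f-(\psi*f)_Q|\dd\nu\lesssim\int_Qg\dd x.
\]
For the remaining term choose a signed measure $\sigma$ with $|\sigma|\leq\nu|_Q$ and $\int_Q|f-\psi*f|\dd\nu=\int(f-\psi*f)\dd\sigma$.
The distribution $V=K_{-\delta}*\sigma$ is supported in $2Q$, and we show next that it lies in $L^2$.
With a fixed $\chi\in C_c^\infty(\R^n)$ that equals one on $2Q$ and is supported in $3Q$, we then have
\begin{equation}\label{eq:pairing}
\int_Q|f-\psi*f|\dd\nu=\int\chi F\cdot V\dd x.
\end{equation}
We bound this pairing with Lemma~\ref{lem:goldberg}, starting with $V$.

Let $R$ be any cube and $\sigma'=\sigma|_{3R}$.
For $\delta>0$ the kernel with Fourier transform $|\xi|^{-2\delta}$ is
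\[
\frac{\Gamma(\frac n2-\delta)}{4^\delta\pi^{n/2}\Gamma(\delta)}|x|^{2\delta-n}\lesssim\delta|x|^{2\delta-n},
\]
see \cite[Chapter~V]{Stein}.
Summing over dyadic annuli with \eqref{eq:growth} shows that $\delta\int_{3R}|x-y|^{2\delta-n}\dd\nu(y)\lesssim\sle(R)^\delta$ for $x\in3R$.
Plancherel's theorem therefore gives
\begin{equation}\label{eq:L2}
\|K_{-\delta}*\sigma'\|_{L^2}^2\lesssim\int|\xi|^{-2\delta}|\widehat{\sigma'}|^2\dd\xi\lesssim\sle(R)^\delta\nu(3R)\lesssim\Le(R).
\end{equation}
For $\delta=0$ the density of $\nu$ is at most one, and \eqref{eq:L2} is immediate.
Moreover, for $x\in R$,
\[
|\nabla K_{-\delta}*(\sigma-\sigma')(x)|\lesssim\int_{|x-y|\geq\sle(R)}|x-y|^{\delta-n-1}\dd\nu(y)\lesssim\frac1{\sle(R)}.
\]
These two estimates show that $\fint_R|V-V_R|\dd x\lesssim1$.
Taking $R=Q$ in \eqref{eq:L2} gives $\|V\|_{L^2}\lesssim1$, and hence $\fint_R|V|\dd x\lesssim1$ whenever $\sle(R)\geq1$.

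We turn to $\chi F$.
For $0<t\leq\frac12$ the field $K=\phi_t*K_\delta$ is smooth, is supported in $B(0,1)$ and commutes with orthogonal maps.
Thus $K(h)=\zeta(|h|)h|h|^{-n-1-\delta}$ with $\zeta(r)=r^{n+\delta}K(re_1)\cdot e_1$.
For $|x|\leq2t$ we can write $K(x)=\int_{|h|\leq3t}(\phi_t(x-h)-\phi_t(x))K_\delta(h)\dd h$, which gives
\[
|K(x)|+t|\nabla K(x)|\lesssim t^{-n-\delta}.
\]
For $|x|\geq2t$ the mean value theorem gives
\[
|(K-K_\delta)(x)|+|x||\nabla(K-K_\delta)(x)|\lesssim t|x|^{-n-1-\delta}.
\]
Consequently $|\zeta'(r)|\lesssim1/t$ for $r\leq2t$ and $|\zeta'(r)|\lesssim1+t/r^2$ for $2t\leq r\leq1$.
So $\int_0^1|\zeta'|\dd r\lesssim1$, and Lemma~\ref{lem:radial}(i) yields $|\phi_t*F|=|K*f|\lesssim g$.

We can now apply Lemma~\ref{lem:uchiyama} with $\beta=0$ to a multiple of the test function $\chi\,\phi_t(x-\cdot)$, which is zero unless $x\in4Q$.
We obtain $\sup_{0<t\leq1/2}|\phi_t*(\chi F)|\lesssim g^*$.
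By Lemma~\ref{lem:goldberg} and \eqref{eq:gstar}, the pairing in \eqref{eq:pairing} is at most a dimensional multiple of $\int_{7Q}g\dd x$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0\leq\delta<1$, let $Q$ be any cube, let $f\in L^1(10Q)$ and let $\nu$ satisfy \eqref{eq:growth}.
Then
\[
\int_Q|f-f_Q|\dd\nu\lesssim(1-\delta)\int_{8Q}\sup_{0<a<b\leq\sle(Q)}|\T_{a,b}f|\dd x.
\]
\end{lemma}

\begin{proof}
By translation and scaling let $Q=[0,1]^n$.
The measure $\nu'=\frac12(\nu+\Le|_Q)$ satisfies \eqref{eq:growth}, and since $\nu(Q)\leq1$,
\[
\int_Q|f-f_Q|\dd\nu\leq\int_Q|f-c|\dd\nu+|f_Q-c|\leq2\int_Q|f-c|\dd\nu'
\]
for all $c\in\R$.
For smooth $f$ the claim, with $7Q$ in place of $8Q$, thus follows from Lemmas~\ref{lem:large} and~\ref{lem:small}.
In general we extend $f$ by zero and apply this to $\phi_\varepsilon*f$ with $\varepsilon\leq\frac12$.
We have $|\T_{a,b}(\phi_\varepsilon*f)|\leq\phi_\varepsilon*g$ for $b\leq1$, and $\int_{7Q}\phi_\varepsilon*g\dd x\leq\int_{8Q}g\dd x$.
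Since $\phi_\varepsilon*f\to f$ in $L^1$ and $\nu$-almost everywhere, Fatou's lemma gives the claim.
\end{proof}

\section{Weighted fractional $(q,1)$-Poincar\'e inequality with cancellation}

We come to the main theorem.
By \eqref{eq:pointwise} it contains \cite[Theorem~4.1]{MPW}, including the Lorentz space form noted there.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $n$, with the following property.
Let $0\leq\delta<1$, $1\leq q\leq\frac n{n-\delta}$ and $\alpha=n-q(n-\delta)$.
Let $Q\subset\R^n$ be a cube, $f\in L^1(Q)$ and $\mu$ a Radon measure, and suppose that $\mu\ll\Le$ or that $f$ is continuous on $Q$.
Then
\[
\biggl(\int_Q|f-f_Q|^q\dd\mu\biggr)^{\frac1q}
\leq\|f-f_Q\|_{L^{q,1}(Q,\mu)}
\leq C(1-\delta)\int_Q\D_Qf\,(\Md_{\alpha,Q}\mu)^{\frac1q}\dd x.
\]
\end{theorem}

We first remove the enlargement of the cube in Lemma~\ref{lem:local} by the usual chaining of Whitney cubes, see for example~\cite{Bojarski}.
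This is no harder in a John domain.
By that we mean a bounded domain $\Omega$ with a point $x_0\in\Omega$ and a constant $J\geq1$ such that each $x\in\Omega$ is joined to $x_0$ by a curve in $\Omega$ whose points $z$ satisfy $|x-z|\leq J\dist(z,\partial\Omega)$.
The interior of a cube is a John domain with $J=\sqrt n$.

Let $\mathcal W$ be the family of maximal dyadic cubes $P\subset\Omega$ with $\dist(P,\partial\Omega)\geq100\diam P$.
These cubes cover $\Omega$ and satisfy $50P\subset\Omega$.
By maximality, $\dist(\cdot,\partial\Omega)/\diam P$ lies in $[100,202]$ on $P$ and in $[80,222]$ on $40P$.
Hence the cubes $40P$ have dimensionally bounded overlap.
Also, if $P,P'\in\mathcal W$ intersect, then $\sle(P')\leq2\sle(P)$ and $P'\subset5P$.
Lemma~\ref{lem:local} on $5P$ gives
\begin{equation}\label{eq:whitney}
\int_{5P}|f-f_{5P}|\dd\nu\lesssim I(P),
\qquad
I(P)=(1-\delta)\int_{40P}\D_\Omega f\dd x,
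\end{equation}
for every $\nu$ satisfying \eqref{eq:growth}.
The choice $\nu=\sle(5P)^{-\delta}\Le|_{5P}$ yields
\begin{equation}\label{eq:whitneyleb}
\fint_{5P}|f-f_{5P}|\dd x\lesssim\sle(P)^{\delta-n}I(P).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $0\leq\delta<1$, let $\Omega$ be a John domain, $f\in L^1(\Omega)$ and $\mu\ll\Le$ a Radon measure.
Then
\[
\sum_{P\in\mathcal W}\mu(P)|f_{5P}-f_\Omega|\leq C(n,J)(1-\delta)\int_\Omega\D_\Omega f\,\M_\delta\mu\dd x.
\]
\end{lemma}

\begin{proof}
In this proof the implicit constants may also depend on $J$.
Fix $P_0\in\mathcal W$ containing $x_0$.
Given $P\in\mathcal W$, join a point $x\in P$ to $x_0$ by a curve as above.
Among the finitely many cubes of $\mathcal W$ that meet the curve there is a chain of distinct cubes from $P$ to $P_0$ in which consecutive cubes intersect.
Let $R$ be a cube of the chain and $z\in R$ a point of the curve.
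Then $|x-z|\leq202J\diam R$ and $\diam P\leq\dist(x,\partial\Omega)\leq202(1+J)\diam R$.
So $P\subset\Lambda R$ for some $\Lambda=\Lambda(n,J)\geq40$.
In particular $\Omega\subset\Lambda P_0$.

For consecutive cubes $R,R'$ of the chain, both $5R$ and $5R'$ contain $R$ and are comparable to it in size.
Hence \eqref{eq:whitneyleb} gives $|f_{5P}-f_{5P_0}|\lesssim\sum_{R\in\mathcal W:\,P\subset\Lambda R}\sle(R)^{\delta-n}I(R)$, and therefore
\begin{equation}\label{eq:chain}
\sum_{P\in\mathcal W}\mu(P)|f_{5P}-f_{5P_0}|
\lesssim\sum_{R\in\mathcal W}\frac{\mu(\Lambda R)}{\sle(R)^{n-\delta}}I(R)
\lesssim(1-\delta)\int_\Omega\D_\Omega f\,\M_\delta\mu\dd x.
\end{equation}
Applying \eqref{eq:chain} to $\Le|_\Omega$, for which $\M_\delta(\Le|_\Omega)\lesssim\sle(P_0)^\delta$, and using \eqref{eq:whitneyleb} once more, we get
\[
|f_\Omega-f_{5P_0}|\leq\frac1{\Le(P_0)}\sum_{P\in\mathcal W}\int_P|f-f_{5P_0}|\dd x
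\lesssim(1-\delta)\sle(P_0)^{\delta-n}\int_\Omega\D_\Omega f\dd x.
\]
Since $\mu(\Omega)\sle(P_0)^{\delta-n}\lesssim\M_\delta\mu$ on $\Omega$, we may replace $f_{5P_0}$ by $f_\Omega$ in \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\subset Q$ be a cube and let $\nu$ satisfy \eqref{eq:growth}, so that $\M_\delta\nu\leq1$.
Take $\Omega$ to be the interior of $S$.
Summing \eqref{eq:whitney} over $\mathcal W$ and adding the estimate of Lemma~\ref{lem:chain}, we obtain
\begin{equation}\label{eq:morrey}
\int_S|f-f_S|\dd\nu\lesssim(1-\delta)\int_S\D_Sf\dd x\leq(1-\delta)\int_S\D_Qf\dd x.
\end{equation}

Suppose first that $q=1$, so that $\alpha=\delta$, and that $\mu\ll\Le$.
We may assume $\mu(Q)>0$.
We decompose $\mu$ by a standard stopping time construction.
Write $m(P)=\sle(P)^{\delta-n}\mu(P)$.
For $S\in\mathcal D(Q)$ let $\ch S$ be the family of maximal cubes $P\in\mathcal D(S)$ with $m(P)>2m(S)$.
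Comparison with the dyadic parent shows that they satisfy $m(P)\leq2^{n+1}m(S)$.
Let $\mathcal S$ be the smallest family that contains $Q$ and contains $\ch S$ whenever it contains $S$.
As $m$ at least doubles from each stopping generation to the next,
\begin{equation}\label{eq:geometric}
\sum_{S\in\mathcal S}m(S)1_S\leq2\,\Md_{\delta,Q}\mu\leq2\sle(Q)^\delta\M(\mu|_Q)<\infty
\qquad\text{almost everywhere in }Q.
\end{equation}
In particular almost every point lies in only finitely many cubes of $\mathcal S$.

For $S\in\mathcal S$ put
\[
E_S=S\setminus\bigcup_{P\in\ch S}P,
\qquad
\nu_S=\mu|_{E_S}+\sum_{P\in\ch S}\frac{\mu(P)}{\Le(P)}\,\Le|_P,
\]
and let $R\in\mathcal D(S)$.
If $R$ lies in no cube of $\ch S$, then $\nu_S(R)=\mu(R)\leq2m(S)\sle(R)^{n-\delta}$.
If $R\subset P\in\ch S$, then $\nu_S(R)=m(P)\sle(P)^{-\delta}\sle(R)^n\leq2^{n+1}m(S)\sle(R)^{n-\delta}$.
For an arbitrary cube $R$, the set $R\cap S$ is covered by at most $3^n$ cubes of $\mathcal D(S)$ with side length at most $\sle(R)$.
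Thus $\nu_S/(2^{n+1}3^nm(S))$ satisfies \eqref{eq:growth}.
We telescope $f(x)-f_Q$ along the stopping cubes containing $x$, and then use \eqref{eq:morrey} and \eqref{eq:geometric}:
\begin{align*}
\int_Q|f-f_Q|\dd\mu
&\leq\sum_{S\in\mathcal S}\biggl(\int_{E_S}|f-f_S|\dd\mu+\sum_{P\in\ch S}\mu(P)|f_P-f_S|\biggr)
\leq\sum_{S\in\mathcal S}\int_S|f-f_S|\dd\nu_S\\
&\lesssim(1-\delta)\sum_{S\in\mathcal S}m(S)\int_S\D_Qf\dd x
\lesssim(1-\delta)\int_Q\D_Qf\,\Md_{\delta,Q}\mu\dd x.
\end{align*}

Next let $q=1$, let $f$ be continuous and let $\mu$ be arbitrary.
Partition $Q$ into Borel sets $\widetilde P\subset P$, $P\in\mathcal D_k(Q)$, and set $\mu_k=\sum_P\mu(\widetilde P)\Le(P)^{-1}\Le|_P$.
For dyadic cubes $R$ of generation at most $k$ we have $\mu_k(R)\leq\mu(R)$.
For $R\subset P\in\mathcal D_k(Q)$ we have $\sle(R)^{\delta-n}\mu_k(R)\leq\sle(P)^{\delta-n}\mu(P)$.
Hence $\Md_{\delta,Q}\mu_k\leq\Md_{\delta,Q}\mu$.
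By uniform continuity $\int_Q|f-f_Q|\dd\mu_k\to\int_Q|f-f_Q|\dd\mu$, so the inequality passes from $\mu_k$ to $\mu$.

Finally let $q>1$, and let $\nu$ be a Radon measure with $\nu(A)\leq\mu(A\cap Q)^{1/q}$ for all Borel sets $A$.
Then $\nu\ll\mu$, and $\Md_{\delta,Q}\nu\leq(\Md_{\alpha,Q}\mu)^{1/q}$ because $n-\alpha=q(n-\delta)$.
We apply the case $q=1$ to $\nu$ and take the supremum over $\nu$ by Lemma~\ref{lem:lorentz}.
\end{proof}

\begin{corollary}\label{cor:john}
Let $\delta$, $q$ and $\alpha$ be as in Theorem~\ref{thm:main}, let $\Omega$ be a John domain with constant $J$, let $f\in L^1(\Omega)$ and let $\mu\ll\Le$ be a Radon measure.
Then
\[
\|f-f_\Omega\|_{L^{q,1}(\Omega,\mu)}\leq C(n,J)(1-\delta)\int_\Omega\D_\Omega f\,(\M_\alpha\mu)^{\frac1q}\dd x.
\]
\end{corollary}

\begin{proof}
As above, Lemma~\ref{lem:lorentz} reduces the claim to $q=1$.
In that case we write
\[
\int_\Omega|f-f_\Omega|\dd\mu\leq\sum_{P\in\mathcal W}\int_{5P}|f-f_{5P}|\dd\mu+\sum_{P\in\mathcal W}\mu(P)|f_{5P}-f_\Omega|.
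\]
Theorem~\ref{thm:main} and the bounded overlap of the cubes $5P$ control the first sum, and Lemma~\ref{lem:chain} controls the second.
\end{proof}

\begin{remark}
For $0<\tau<1$ the supremum in $\D_\Omega f(x)$ can be restricted to $b<\tau\dist(x,\partial\Omega)$, with a constant that also depends on $\tau$.
It suffices to replace $100$ by $100/\tau$ in the definition of $\mathcal W$.
Thus the corollary adds both cancellation and a weight to the trace inequality of \cite{HLLW} on John domains.
That paper also treats $s$-John domains with $s>1$, which we do not consider.
\end{remark}

\section{From the maximal truncation to the fractional gradient}

When $q>1$ and $n\geq2$, the untruncated integral alone controls the function.

\begin{theorem}\label{thm:gradient}
Let $n\geq2$, $0<\delta<1$, $1<q\leq\frac n{n-\delta}$ and $\alpha=n-q(n-\delta)$, and let $\mu$ be a Radon measure.
The following hold with $C$ depending only on $n$.
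\begin{enumerate}
\item[(i)] If $f\in C^\infty(\R^n)$ is integrable together with all its derivatives, then
\[
\|f\|_{L^{q,1}(\mu)}\leq C\,\frac{q-\delta}{q-1}\int_{\R^n}|\nabla^\delta f|\,(\M_\alpha\mu)^{\frac1q}\dd x.
\]
\item[(ii)] If $f$ is Lipschitz on a cube $Q$ and is extended to $\R^n$ by repeated even reflection across the faces, then
\[
\|f-f_Q\|_{L^{q,1}(Q,\mu)}\leq C\,\frac{q-\delta}{q-1}\int_Q|\nabla^\delta f|\,(\M_\alpha\mu)^{\frac1q}\dd x.
\]
\end{enumerate}
\end{theorem}

Recall that (i) with $q=\frac n{n-\delta}$ is, apart from the form of the constant, the result of \cite{HYY}.
Following Spector~\cite{Spector}, we write $\nabla^\delta f=\nabla u$ and apply the coarea formula to $u$ rather than to $f$.
Throughout this section $s=1-\delta$ and $w=(\M_\alpha\mu)^{1/q}$.
Let $Q(x,r)$ be the cube with center $x$ and side length $2r$.
For a cube $Q$ and $x\in Q$ put
\[
\Theta u(x,r)=\fint_{Q\cap Q(x,r)}|u(x)-u(y)|\dd y.
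\]
The next lemma is a weighted relative of Kolyada's embedding~\cite{Kolyada} of $W^{1,1}$ into Besov spaces.
Its proof starts from the covering argument behind the boxing inequality, as in~\cite{MZ}.

\begin{lemma}\label{lem:kolyada}
With the parameters of Theorem~\ref{thm:gradient}, every $u\in C^\infty(\R^n)$ satisfies
\[
s\int_0^\infty\|\Theta u(\cdot,r)\|_{L^{q,1}(Q,\mu)}\frac{\dd r}{r^{1+s}}\lesssim\frac{q-\delta}{q-1}\int_Q|\nabla u|\,w\dd x.
\]
\end{lemma}

\begin{proof}
We have $\Theta u=\int_\R\Theta1_{\{u>\lambda\}}\dd\lambda$.
For almost every $\lambda$ the set $E=\{u>\lambda\}$ has smooth boundary, by Sard's theorem, and $\mu(Q\cap\partial E)=0$.
By Minkowski's inequality and the coarea formula it is enough to show for such $E$ that
\begin{equation}\label{eq:forsets}
s\int_0^\infty\int_0^1\mu(A_{r,\tau})^{\frac1q}\dd\tau\frac{\dd r}{r^{1+s}}\lesssim\frac{q-\delta}{q-1}\int_{Q\cap\partial E}w\dd\Ha,
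\end{equation}
where $A_{r,\tau}=\{x\in Q\setminus\partial E:\Theta1_E(x,r)>\tau\}$.

Fix $r>0$ and $0<\tau<1$, and let $x\in A_{r,\tau}$.
The function $\Theta1_E(x,\cdot)$ is continuous, vanishes near zero and is constant on $[\sle(Q),\infty)$.
So it takes the value $\tau/2$ at some $r_x\leq\min\{r,\sle(Q)\}$.
The rectangle $Q\cap Q(x,r_x)$ has side lengths between $r_x$ and $2r_x$, and either $E$ or its complement occupies the fraction $\tau/2$ of it.
Lemma~\ref{lem:iso} gives a dimensional constant $C_0$ with
\begin{equation}\label{eq:rx}
r_x^{n-1}\leq C_0\tau^{-\frac{n-1}n}\Ha(Q\cap Q(x,r_x)\cap\partial E).
\end{equation}
By Vitali's covering lemma there are disjoint cubes $Q_i=Q(x_i,r_i)$ of this kind such that the cubes $5Q_i$ cover $A_{r,\tau}$.
The number $a_i=\mu(5Q_i)^{1/q}\sle(5Q_i)^{\delta-n}$ is at most $w$ at every point of $Q_i$.
By Minkowski's inequality in $\ell^q$,
\[
\mu(A_{r,\tau})^{\frac1q}\lesssim\biggl(\sum_ia_i^qr_i^{q(n-\delta)}\biggr)^{\frac1q}
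\leq\int_0^\infty\biggl(\sum_{i:\,a_i>t}r_i^{q(n-\delta)}\biggr)^{\frac1q}\dd t.
\]
Define $\varrho=\varrho(t,\tau)\geq0$ by
\[
\varrho^{n-1}=C_0\tau^{-\frac{n-1}n}\Ha(Q\cap\partial E\cap\{w>t\}),
\]
and note that $\varrho$ does not depend on $r$.
By \eqref{eq:rx} we have $\sum_{a_i>t}r_i^{n-1}\leq\varrho^{n-1}$, so every radius in this sum is at most $\min\{r,\varrho\}$.
With $\beta=(n-1)(1-\frac1q)>0$ we have $q(n-\delta)=n-1+q(s+\beta)$, and consequently
\[
\mu(A_{r,\tau})^{\frac1q}\lesssim\int_0^\infty\varrho^{n-1-\beta}\min\{r,\varrho\}^{s+\beta}\dd t.
\]
We integrate in $r$ first:
\[
s\int_0^\infty\varrho^{n-1-\beta}\min\{r,\varrho\}^{s+\beta}\frac{\dd r}{r^{1+s}}=\Bigl(1+\frac s\beta\Bigr)\varrho^{n-1}.
\]
Since $q\leq2$, we have $1+\frac s\beta\leq2\frac{q-\delta}{q-1}$.
Finally $\int_0^1\int_0^\infty\varrho^{n-1}\dd t\dd\tau=nC_0\int_{Q\cap\partial E}w\dd\Ha$, and \eqref{eq:forsets} follows.
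\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
In (i) define $u$ by $\widehat u=|\xi|^{-s}\widehat f$.
Then $\widehat u$ is integrable and rapidly decreasing at infinity, so $u$ is smooth and bounded together with its derivatives.
Comparing symbols gives $\nabla u=\nabla^\delta f$ and
\begin{equation}\label{eq:laplace}
f(x)=(-\Delta)^{\frac s2}u(x)=c_s\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+s}}\dd y,
\qquad
c_s=\frac{s\,2^{s-1}\Gamma(\frac{n+s}2)}{\pi^{n/2}\Gamma(1-\frac s2)}.
\end{equation}
The constant $c_s$ is comparable to $s$.
For any measurable set $A$, Fubini's theorem gives
\begin{equation}\label{eq:layers}
\int_A\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\dd y\lesssim\int_0^\infty\int_{A\cap Q(x,r)}|u(x)-u(y)|\dd y\frac{\dd r}{r^{n+1+s}}.
\end{equation}
If $A=Q$ is a cube containing $x$, the inner integral on the right is at most $(2r)^n\Theta u(x,r)$.
Minkowski's inequality and Lemma~\ref{lem:kolyada} then yield
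\[
\biggl\|s\int_Q\frac{|u(\cdot)-u(y)|}{|\cdot-y|^{n+s}}\dd y\biggr\|_{L^{q,1}(Q,\mu)}\lesssim\frac{q-\delta}{q-1}\int_{\R^n}|\nabla^\delta f|\,w\dd x.
\]
Letting $Q$ increase to $\R^n$, we obtain (i) from \eqref{eq:laplace} and monotone convergence.

In (ii) we may assume that $f_Q=0$ and $\mu=\mu|_Q$.
Then $w\leq\mu(Q)^{\alpha/(nq)}(\M\mu)^{1-\delta/n}$, which is integrable over $Q$ by the weak type inequality for $\M$.
The functions $f$ and $\nabla^\delta f$ are continuous and periodic.
Mollification preserves the symmetries and the mean of $f$ and commutes with $\nabla^\delta$, so we may also assume that $f$ is smooth.
Define $u=(-\Delta)^{-s/2}f$ by its Fourier series.
It is smooth, has the same symmetries as $f$, and satisfies $\nabla u=\nabla^\delta f$ and \eqref{eq:laplace}.
For $x\in Q$, the map that folds $\R^n$ onto $Q$ sends $Q(x,r)$ into $Q\cap Q(x,r)$, with multiplicity at most a dimensional multiple of $(1+r/\sle(Q))^n$.
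Hence
\[
\int_{Q(x,r)}|u(x)-u(y)|\dd y\lesssim r^n\Theta u(x,r).
\]
Now \eqref{eq:laplace} and \eqref{eq:layers} with $A=\R^n$ give $|f(x)|\lesssim s\int_0^\infty\Theta u(x,r)r^{-1-s}\dd r$ on $Q$, and Lemma~\ref{lem:kolyada} proves (ii).
\end{proof}

\section{Examples against a reverse inequality and against a smaller constant}
\label{sec:examples}

We first show that for $0<\delta<1$ the right-hand side of \eqref{intro:MPW} cannot be bounded by that of \eqref{intro:main}, even for $\mu=\Le$, when the weight is constant.
Let $Q=[-1,2\pi+1]^n$ and
\[
f(x)=\sum_{k=1}^\infty\frac{2^{-k\delta}}k\cos(2^kx_1).
\]
Suppose that $2^{-k-1}<|h|\leq2^{-k}$ and $h_1\geq|h|/2$.
Testing against $e^{-i2^kx_1}$ gives
\[
\int_{[0,2\pi]^n}|f(x+h)-f(x)|\dd x\gtrsim\frac{2^{-k\delta}}k|e^{i2^kh_1}-1|\gtrsim\frac{2^{-k\delta}}k.
\]
Integrating over these $h$ against $|h|^{-n-\delta}$ and summing over $k$, we find
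\[
\int_Q\int_Q\frac{|f(x)-f(y)|}{|x-y|^{n+\delta}}\dd y\dd x\gtrsim\sum_{k=1}^\infty\frac1k=\infty.
\]
On the other hand, with $\omega(r)=\int_{|h|<r}\sin(h_1)\,h|h|^{-n-1-\delta}\dd h$ we have
\[
\T_{a,b}f(x)=-\sum_{k=1}^\infty\frac{\sin(2^kx_1)}k\bigl(\omega(2^kb)-\omega(2^ka)\bigr).
\]
Here $|\omega(r)|\leq C(n,\delta)r^{1-\delta}$ and $|\omega(r)-\omega(\infty)|\leq C(n,\delta)r^{-\delta}$.
Replacing $\omega(r)$ by $\omega(\infty)1_{\{r\geq1\}}$ therefore changes the series by an amount that is bounded independently of $a$, $b$ and $x$.
Thus
\[
\D_Qf(x)\leq C(n,\delta)\biggl(1+\sup_m\biggl|\sum_{k=1}^m\frac{\sin(2^kx_1)}k\biggr|\biggr).
\]
By the Rademacher--Menshov theorem~\cite{KS}, the maximal partial sum of an orthonormal series with coefficients $c_k$ lies in $L^2$ if $\sum_kc_k^2\log^2(k+1)<\infty$.
Hence $\int_Q\D_Qf\dd x<\infty$.

Next we show that Theorem~\ref{thm:gradient}(i) is optimal.
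Let $n\geq1$, $0<\delta<1$, $s=1-\delta$, $1\leq q\leq\frac n{n-\delta}$ and $\alpha=n-q(n-\delta)$.
Let $A\in[0,\infty]$ be the least constant such that
\[
\|f\|_{L^q(\mu)}\leq A\int_{\R^n}|\nabla^\delta f|\dd x
\]
for all $f$ as in that statement and all $\mu$ with $\M_\alpha\mu\leq1$.
We claim that
\begin{equation}\label{eq:sharp}
A=\infty\quad\text{if }q=1\text{ or }n=1,
\qquad\text{and}\qquad
A\gtrsim\frac{q-\delta}{q-1}\quad\text{otherwise}.
\end{equation}
The failure for $q=1$ is Spector's result~\cite{SpectorNon}, and the example below is a quantitative version of his construction.

If $u\in C_c^\infty(\R^n)$, then $f=(-\Delta)^{s/2}u$ is admissible and $\nabla^\delta f=\nabla u$.
Take first $u=\phi(2\,\cdot)$ and let $\mu$ be the Lebesgue measure on $[-\frac12,\frac12]^n$.
Then
\[
\|f\|_{L^q(\mu)}\gtrsim\int fu\dd x\gtrsim\int_{|\xi|\geq1}|\widehat u|^2\dd\xi\gtrsim1,
\]
and hence $A\gtrsim1$.

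Now let $E=[-1,0]\times[-2,2]^{n-1}$ and
\[
u_\varepsilon=\phi_\varepsilon*1_E,
\qquad
f_\varepsilon=(-\Delta)^{\frac s2}u_\varepsilon,
\qquad
\dd\mu=(1-\alpha)x_1^{-\alpha}1_{(0,1)^n}\dd x.
\]
Since $0\leq\alpha\leq\delta<1$, this is a probability measure with $\M_\alpha\mu\leq1$.
Moreover $\int|\nabla u_\varepsilon|\dd x\lesssim1$.
For $x\in(0,1)^n$, formula \eqref{eq:laplace} gives
\[
\lim_{\varepsilon\to0}|f_\varepsilon(x)|=c_s\int_E\frac{\dd y}{|x-y|^{n+s}}\gtrsim s\int_{x_1}^1\frac{\dd t}{t^{1+s}}=x_1^{-s}-1,
\]
where we kept only the points $y=x-(t,z)$ with $x_1\leq t\leq1$ and $z\in\R^{n-1}$, $|z|\leq t$.
By Fatou's lemma,
\[
A\gtrsim X^{\frac1q}-1,\qquad X=(1-\alpha)\int_0^1t^{-sq-\alpha}\dd t.
\]
Together with $A\gtrsim1$ this yields $A\gtrsim X^{1/q}$.
Since $1-sq-\alpha=(n-1)(q-1)$, we have $X=\infty$ if $q=1$ or $n=1$.
Otherwise $X=1+\frac{sq'}{n-1}\leq1+q'\leq2^{q'}$, where $q'=\frac q{q-1}$.
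It follows that
\[
X^{\frac1q}=X\cdot X^{-\frac1{q'}}\geq\frac X2\gtrsim1+\frac s{q-1}=\frac{q-\delta}{q-1},
\]
which proves \eqref{eq:sharp}.

\end{document}
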